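\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hr}{{\mathrm{hr}}}
\newcommand{\M}{(M^{2n},\omega)}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Harmonic and coeffective cohomologies]{A direct proof of the relation between
symplectically harmonic and coeffective cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\small \noindent{\sf Abstract}.- A short proof is given of the theorem of Ugarte and Villacampa
that expresses differences of symplectically harmonic numbers as generalized coeffective numbers.
Their formula is read off from a short exact sequence, valid on any symplectic manifold.
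The argument uses only two local properties of the wedge product with the symplectic form,
both proved here from the definitions. It needs neither representations of $\mathfrak{sl}(2)$
nor the Lefschetz decomposition, and it assumes no earlier result on harmonic cohomology.}

\medskip

{\small \noindent{\sf Keywords:} {\it Symplectically harmonic form, coeffective form,
Lefschetz operator.}}

\bigskip

\section{Introduction}

\noindent
On a symplectic manifold $\M$ there is an analogue $*$ of the Hodge star operator and, following
Brylinski~\cite{Br}, a form $\alpha$ is called \emph{symplectically harmonic} when both $\alpha$ and
$*\alpha$ are closed. The de Rham classes having such a representative form a subspace
$H^q_\hr(M)\subset H^q(M)$. Let $L$ denote multiplication by $\omega$, on forms or in cohomology.
By a theorem of Mathieu~\cite{Ma}, reproved by Yan~\cite{Yan}, the equality $H^*_\hr(M)=H^*(M)$ holds
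exactly when all the maps $L^k\colon H^{n-k}(M)\to H^{n+k}(M)$ are onto.

A second family of invariants comes from the subcomplexes $\ker L^k$ of the de Rham complex. These
\emph{coeffective} complexes were studied by Bouch\'e~\cite{B} for $k=1$, and by Ugarte and
Villacampa~\cite{UV} for $1\leq k\leq n$. The latter authors defined a quotient $\hat H^{n-k+1}(M)$ of
the cohomology of $\ker L^k$ in degree $n-k+1$. Their main theorem \cite[Theorem~4.4]{UV} links the
two theories: if $M$ is of \emph{finite type}, i.e.\ all its Betti numbers are finite, then
\begin{equation}\label{formula}
\dim H^{n-k+1}_\hr(M)-\dim H^{n+k+1}_\hr(M)=\dim \hat H^{n-k+1}(M),\qquad 1\leq k\leq n.
\end{equation}
This formula underlies their comparison of the ways in which the two cohomologies vary with $\omega$.
For $n=3$ and $k=1$, an equivalent identity had been found by Ib\'a\~nez, Rudyak, Tralle and Ugarte
\cite[Section~5]{IRTU2}.

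The proof of \eqref{formula} in \cite{UV} is a dimension count which combines a long exact sequence
with a recursive description of $H^*_\hr(M)$, quoted from \cite[Corollary~2.4]{IRTU1} and
\cite[Lemma~4.3]{Ym}. Behind that description lies Yan's theory~\cite{Yan}. There one introduces the
dual Lefschetz operator, establishes its commutation relations, shows that the harmonic forms make up
an $\mathfrak{sl}(2)$-module, and extends the structure theory of finite-dimensional
$\mathfrak{sl}(2)$-modules to modules with finitely many weights
(see \cite[Sections~2 and~3]{IRTU2} for an account).

Our goal is to prove \eqref{formula} without any of these steps. We use only that
$L^j\colon\Omega^{n-j}(M)\to\Omega^{n+j}(M)$ is bijective, and that the symplectic codifferential
$\delta$ satisfies $\delta L-L\delta=d$. Both facts are classical, and we include their short proofs,
so that the only result of symplectic geometry taken for granted is the Darboux theorem.

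The note is organized in the following way.

In Section~\ref{sec-coef} we prove the first of these facts, and we observe that $\hat H^{n-k+1}(M)$
is, by its definition, the space of de Rham classes of degree $n-k+1$ with a representative in
$\ker L^k$.

In Section~\ref{sec-harm} we prove the second fact, and then show that $L^k$ maps
$H^{n-k+1}_\hr(M)$ onto $H^{n+k+1}_\hr(M)$ with kernel $\hat H^{n-k+1}(M)$
(see Theorem~\ref{main}). This holds without any finiteness assumption and gives \eqref{formula} at
once. The recursive description of $H^*_\hr(M)$, which was the starting point in \cite{UV}, comes out
as a by-product (Corollary~\ref{description}). The points of contact with earlier arguments are listed
in Remark~\ref{credit}.

\section{Coeffective forms and their de Rham classes}\label{sec-coef}

\noindent
Throughout, $\M$ is an arbitrary symplectic manifold and $L\alpha=\omega\wedge\alpha$. Since $\omega$
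is closed, $L$ commutes with $d$. We put $\Omega^q(M)=0$ for $q<0$ and for $q>2n$, and write $i_X$ for
the contraction with a vector $X$.

We begin with a standard fact of linear algebra. The proof is the one given by Bryant, Griffiths and
Grossman in \cite[Proposition~1.1]{BGG}.

\begin{lemma}\label{lefschetz}
The map $L^j\colon\Omega^{n-j}(M)\to\Omega^{n+j}(M)$ is bijective for every $j\geq 0$.
\end{lemma}

\begin{proof}
It comes from a map between vector bundles of equal rank, so it suffices to check injectivity at a
point. This is clear for $j\geq n$, as $\omega^n\neq0$, and we proceed by downward induction. Let
$j<n$, and let $\alpha$ of degree $n-j$ satisfy $\omega^j\wedge\alpha=0$. For any vector $X$,
$$
0=i_X(\omega^{j+1}\wedge\alpha)
=(j+1)\,i_X\omega\wedge\omega^j\wedge\alpha+\omega^{j+1}\wedge i_X\alpha
=\omega^{j+1}\wedge i_X\alpha .
$$
By induction $i_X\alpha=0$ for all $X$. Since $\alpha$ has positive degree, $\alpha=0$.
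\end{proof}

Fix $1\leq k\leq n$. A form $\alpha$ is \emph{$k$-coeffective} if $L^k\alpha=0$, and $H^*_{(k)}(M)$
stands for the cohomology of the complex of these forms. The inclusion of this complex in
$\Omega^*(M)$ has quotient $L^k\Omega^*(M)$, and so there is a connecting homomorphism
$$
f\colon H^{n+k}(L^k\Omega^*(M))\longrightarrow H^{n-k+1}_{(k)}(M),\qquad f[L^k\xi]=[d\xi].
$$

\begin{definition}[{\cite[Definition~2.6]{UV}}]
The group $\hat H^{n-k+1}(M)$ is the quotient $H^{n-k+1}_{(k)}(M)/\im f$. Its dimension is denoted by
$\hat c_{n-k+1}(M)$.
\end{definition}

In \cite{UV} the subspace $\im f$ is written as $H^{n+k}(L^k\Omega^*(M))/H^{n-k}(M)$, that is, as the
domain of $f$ modulo its kernel.

The form $L^k\xi$ is closed precisely when $d\xi$ is $k$-coeffective. Hence $\im f$ consists of the
classes of those $k$-coeffective forms which are exact in the de Rham complex. In other words,
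$\hat H^{n-k+1}(M)$ is the space of closed $k$-coeffective $(n-k+1)$-forms modulo the exact ones, and
we identify
\begin{equation}\label{hat}
\hat H^{n-k+1}(M)=\{\,a\in H^{n-k+1}(M)\mid a \text{ has a $k$-coeffective representative}\,\}.
\end{equation}

\section{The relation with harmonic cohomology}\label{sec-harm}

\noindent
For a $1$-form $\xi$, let $\xi^\sharp$ be the vector field such that $i_{\xi^\sharp}\omega=\xi$. The
Poisson bivector $\Pi(\xi,\eta)=\eta(\xi^\sharp)$ extends to a non-degenerate pairing of $q$-forms,
and this determines the \emph{symplectic star} isomorphism
$*\colon\Omega^q(M)\to\Omega^{2n-q}(M)$:
$$
\langle\xi_1\wedge\cdots\wedge\xi_q,\ \eta_1\wedge\cdots\wedge\eta_q\rangle
=\det\big(\Pi(\xi_r,\eta_s)\big),
\qquad
\alpha\wedge *\beta=\langle\alpha,\beta\rangle\,\frac{\omega^n}{n!}.
$$
The \emph{codifferential} acts on $q$-forms as $\delta=(-1)^{q+1}*^{-1}d\,*$. (It is known that
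$*^{-1}=*$, but we shall not need this.)

\begin{definition}[\cite{Br}]
A form $\alpha$ is \emph{symplectically harmonic}, or \emph{harmonic} for short, if $d\alpha=0$ and
$\delta\alpha=0$. The subspace of $H^q(M)$ formed by the classes with a harmonic representative is
denoted by $H^q_\hr(M)$, and its dimension by $h_q(M)$.
\end{definition}

The opposite sign convention for $\Pi$ multiplies $*$ by $(-1)^q$ and leads to the same harmonic
forms.

The next commutation rule can be found in \cite{Yan} (see also \cite[Lemma~2.3]{TY}). We check it in
flat coordinates, as is commonly done for the K\"ahler identities.

\begin{lemma}\label{commutator}
For every $j\geq1$ one has $\delta L^j=L^j\delta+j\,L^{j-1}d$. In particular, $L$ takes harmonic forms
to harmonic forms.
\end{lemma}

\begin{proof}
Let $\xi$, $\alpha$, $\beta$ be forms of degrees $1$, $q-1$, $q$. Expanding the determinant along its
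first row gives $\langle\xi\wedge\alpha,\beta\rangle=\langle\alpha,i_{\xi^\sharp}\beta\rangle$. As
$\alpha$ is arbitrary, this means that $\xi\wedge*\beta=(-1)^{q-1}*i_{\xi^\sharp}\beta$.

In Darboux coordinates $x^1,\ldots,x^{2n}$, let $\partial_r$ differentiate the coefficients of a form
with respect to $x^r$, and put $X_r=(dx^r)^\sharp$. The operators $*$ and $L$ have constant
coefficients, so they commute with $\partial_r$. Thus $d*\beta=\sum_r dx^r\wedge*\partial_r\beta$, and
the previous identity yields $\delta=\sum_r i_{X_r}\partial_r$. Since $i_{X_r}\omega=dx^r$,
$$
\delta L\beta=\sum_r i_{X_r}(\omega\wedge\partial_r\beta)
=\sum_r dx^r\wedge\partial_r\beta+\omega\wedge\delta\beta=d\beta+L\delta\beta .
$$
This is the case $j=1$, and the others follow by induction because $dL=Ld$.
\end{proof}

We are now ready to prove \eqref{formula}.

\begin{theorem}\label{main}
Let $\M$ be a symplectic manifold and let $1\leq k\leq n$. There is an exact sequence
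$$
0\longrightarrow\hat H^{n-k+1}(M)\longrightarrow H^{n-k+1}_\hr(M)
\xrightarrow{\ L^k\ } H^{n+k+1}_\hr(M)\longrightarrow 0 .
$$
In particular, if $M$ is of finite type then $h_{n-k+1}(M)-h_{n+k+1}(M)=\hat c_{n-k+1}(M)$.
\end{theorem}

\begin{proof}
The map $L^k$ is well defined by Lemma~\ref{commutator}. We must show that its kernel is the subspace
\eqref{hat} of $H^{n-k+1}(M)$, and that it is onto.

\smallskip

\emph{The kernel.} Let $\alpha$ be a closed form of degree $n-k+1$. If $L^k\alpha=0$, then
$L^k\delta\alpha=\delta L^k\alpha=0$ by Lemma~\ref{commutator}. As $\delta\alpha$ has degree $n-k$,
Lemma~\ref{lefschetz} gives $\delta\alpha=0$. So $\alpha$ is harmonic and $[\alpha]$ lies in the
kernel. Conversely, if $L^k\alpha=d\eta$, use Lemma~\ref{lefschetz} to write $\eta=L^k\xi$. Then
$\alpha-d\xi$ is a $k$-coeffective representative of $[\alpha]$.

\smallskip

\emph{Surjectivity.} Let $\beta$ be a harmonic form of degree $n+k+1$. By Lemma~\ref{lefschetz},
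$\beta=L^{k+1}\gamma$ with $\gamma$ of degree $n-k-1$. By Lemma~\ref{commutator}, the equations
$d\beta=0$ and $\delta\beta=0$ read
$$
L^{k+1}d\gamma=0,\qquad\quad L^{k+1}\delta\gamma+(k+1)\,L^k d\gamma=0 .
$$
Applying $L$ to the second and using the first, we get $L^{k+2}\delta\gamma=0$. As $\delta\gamma$ has
degree $n-k-2$, Lemma~\ref{lefschetz} gives $\delta\gamma=0$. The second equation becomes
$L^kd\gamma=0$ and, as $d\gamma$ has degree $n-k$, the same lemma gives $d\gamma=0$. Hence $\gamma$ is
harmonic, so is $L\gamma$, and $\beta=L^k(L\gamma)$.
\end{proof}

The same lines also prove the description of harmonic cohomology that is quoted in
\cite[Theorem~4.2]{UV}. For $0\leq q\leq n$, let $P^q(M)$ be the kernel of
$L^{n-q+1}\colon H^q(M)\to H^{2n-q+2}(M)$.

\begin{corollary}[\cite{IRTU1,Ym}]\label{description}
On any symplectic manifold $\M$:
\begin{enumerate}
\item[{\rm (i)}] $H^{n+j}_\hr(M)=L^j(H^{n-j}_\hr(M))$ for $1\leq j\leq n$;
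\item[{\rm (ii)}] $H^q_\hr(M)=P^q(M)+L(H^{q-2}_\hr(M))$ for $0\leq q\leq n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of surjectivity above is valid for $k=0$ too, and taking $k=j-1$ in it gives (i).
Part (ii) is trivial for $q=0$. For $q\geq1$ put $k=n-q+1$. The computation of the kernel was made for
an arbitrary closed form $\alpha$, so it shows that $P^q(M)=\hat H^q(M)$. Thus $P^q(M)$ is the kernel
of $L^k\colon H^q_\hr(M)\to H^{n+k+1}_\hr(M)$. By the proof of surjectivity, the subspace
$L(H^{q-2}_\hr(M))$ already maps onto $H^{n+k+1}_\hr(M)$, and (ii) follows.
\end{proof}

\begin{remark}\label{credit}
The facts about forms that appear in the proof of Theorem~\ref{main} are known. What this note
contributes is the shorter route through them to \eqref{formula}.

That $\gamma$ is harmonic whenever $L^{k+1}\gamma$ is, is Yan's duality for harmonic forms
\cite{Yan}. It is usually deduced from the theory of $\mathfrak{sl}(2)$-modules, as in
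\cite[Theorem~3.4]{IRTU2}. Fern\'andez, Mu\~noz and Ugarte mention in \cite[Section~2]{FMU}, without
giving a computation, that it follows from the commutation rule between $L$ and $\delta$.

The replacement of $\alpha$ by $\alpha-d\xi$ is taken from the proof that $P^q(M)\subset H^q_\hr(M)$
(see \cite{Yan} and \cite[Section~2]{FMU}). In that proof the harmonicity of $\alpha-d\xi$ comes from
the theory of primitive forms, for instance from the formula for their symplectic star. Here it is
one more application of Lemma~\ref{lefschetz}.
\end{remark}

\end{document}
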